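\documentclass[12pt,a4paper]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\C}{{\mathfrak C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\lL}{{\mathcal L}}
\newcommand{\hH}{{\mathcal H}}
\newcommand{\wO}{\widetilde O}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\autf}{Autf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\topo}{top}
\DeclareMathOperator{\defi}{def}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
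\newcounter{claimcounter}[thm]
\newenvironment{clm}{\par\smallskip\stepcounter{claimcounter}\noindent\textbf{Claim \theclaimcounter:}}{\par}
\newenvironment{clmproof}{\begin{proof}[Proof of the claim]}{\end{proof}}

\title{Amenability, connected components, and thick sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a type-definable subgroup of a definable group $G$, normalized by $G(M)$. Hrushovski, Krupi\'nski and Pillay proved that an invariant measure on $S_{G/H}(M)$ forces $G^{00}_M\le \langle H^G\rangle G^{000}_M$. We prove the exact formula $HG^{00}_A=P_AHP_A$, where $P_A$ is the standard generating set of $G^{000}_A$. It requires no normalization and no normal closure, and it holds over every parameter set $A$ and also for approximate subgroups. The number of factors is optimal.

Secondly, we prove a version of this formula, and a stabilizer theorem, for every factor of the flow $S_G(M)$ which has an invariant measure. This confirms a conjecture of Krupi\'nski and Pillay on weak definable amenability.

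Thirdly, we show that Lascar strong types in an amenable theory, and even inside a single amenable type, have diameter at most $2$. This is again optimal.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the effect of an invariant measure on the connected components of a definable group $G$. For a parameter set $A$, the component $G^{00}_A$ is the least $A$-type-definable subgroup of bounded index, and $G^{000}_A$ is the least $A$-invariant one. The latter is generated by the type-definable set
\[
P_A:=\{a^{-1}b: a,b\in G \text{ begin an infinite $A$-indiscernible sequence}\}.
\]
So the most precise way of proving $G^{00}_A=G^{000}_A$ is to find the least $n$ with $G^{00}_A=P_A^n$.

The measure may live on one of several spaces attached to a model $M$.
\begin{enumerate}
\item \emph{The type space $S_G(M)$.} This is definable amenability. Here $G^{00}_M=G^{000}_M$ was deduced in \cite{KrPi} from the theorem of Massicot and Wagner \cite{MaWa}.
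\item \emph{A space $S_{G/H}(M)$ or $S_{H\backslash G}(M)$ of types of cosets.} When $H$ is the group $\mu$ of infinitesimals of a group topology, this includes amenability of topological groups.
\item \emph{An arbitrary factor of the $G(M)$-flow $S_G(M)$.} This includes the weak notions of amenability from \cite{KrPi}.
\end{enumerate}
The main theorem of Hrushovski, Krupi\'nski and Pillay \cite{HKP} concerns the second context.

\begin{fct}[\cite{HKP}]\label{fct:HKP}
Suppose that $G$ is $\emptyset$-definable, $H\le G$ is $M$-type-definable, and $G(M)$ normalizes $H$. If there is a $G(M)$-invariant Borel probability measure on $S_{G/H}(M)$ or on $S_{H\backslash G}(M)$, then $G^{00}_M\le\langle H^G\rangle G^{000}_M$.
\end{fct}

Here $\langle H^G\rangle$ is the normal closure of $H$, which may well be all of $G$. Our main result replaces it by $H$ itself, drops the normalization, allows any parameters, and turns the inclusion into a formula. From now on, $G$ is a $\emptyset$-definable group or, more generally, the group generated by a $\emptyset$-definable approximate subgroup $X$ in a monster model $\C$.

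\begin{thm}\label{thm:main}
Let $H$ be any $A$-type-definable subgroup of $G$ such that $S_{G/H}(\C)$ has a non-zero $G$-invariant Radon measure. Then $G^{00}_A$ exists and
\[
HG^{00}_A=HG^{000}_A=P_AHP_A .
\]
\end{thm}

For definable $G$, the hypothesis is equivalent to the existence of an invariant probability measure on $S_{G/H}(M)$ for some model $M\supseteq A$, since by \cite{HKP} this does not depend on the model. The theorem improves the known bounds already for trivial $H$. If $X$ is definably amenable, \cite{MaWa} and \cite{Mas} yield $G^{00}_\emptyset\subseteq Z^8$ for all $\emptyset$-definable, generic, symmetric $Z$ (see \cite{HKP}), and so $G^{00}_\emptyset=P_\emptyset^8$; over a model, the exponent obtained in \cite{HKP} is $4$. We get $G^{00}_A=P_A^2$ for all $A$, and hence $G^{00}_\emptyset\subseteq Z^4$. Both exponents are optimal (Example \ref{ex:group}).

The next theorem treats the third context. For a factor map $f\colon S_G(M)\to Y$, we write $f(a)$ for $f(\tp(a/M))$, and we put
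\[
Q_y:=\{a\in G:f(a)=y\},\qquad Z^f:=\{a\in G: f(a)\in f(Z)\}.
\]

\begin{thm}\label{thm:flows}
Let $f\colon S_G(M)\to Y$ be a factor with a non-zero $G(M)$-invariant Radon measure $\nu$. Then $G^{00}_M$ exists, and:
\begin{enumerate}
\item $G^{00}_M\subseteq P_M^f\cdot P_M$;
\item for every $y\in\supp\nu$, the set $Q_yQ_y^{-1}Q_y$ contains a coset of $G^{00}_M$, and $G^{00}_M\subseteq (Q_yQ_y^{-1})^2$.
\end{enumerate}
\end{thm}

For $Y=S_{H\backslash G}(M)$, item (1) gives $HG^{00}_M=HP_M^2$, which strengthens the other half of Fact \ref{fct:HKP}. For $Y=S_G(M)$, item (2) says that $pp^{-1}p$ is a coset of $G^{00}_M$ whenever $p\in\supp\nu$. This is the conclusion of Hrushovski's stabilizer theorem \cite{Hr}, but we do not require the measure or its null ideal to be invariant under automorphisms. The theorem also proves the following conjecture, proposed in \cite[Subsection 3.4]{KrPi} and left open in \cite{HKP}. The notation is recalled in Subsection \ref{sub:flows}.

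\begin{conj}\label{conj}
If a topological group $G(M)$ definable in $M$ is weakly definably topologically amenable, then $G^{00}_{\defi,\topo}=G^{000+}_{\defi,\topo}$.
\end{conj}

Our method applies to automorphism groups too. Following \cite{HKP2}, a type $p\in S(\emptyset)$ is \emph{amenable} if the space $S_p(\C)$ of its global extensions has an $\aut(\C)$-invariant probability measure, and a theory is amenable if all such types (in any number of variables) are. By \cite[Theorem 4.1]{HKP2}, Lascar strong types in an amenable theory have diameter at most $4$, where one step means having the same type over some model. Better bounds are obtained there when the measures are definable or Dirac. Write $a\mathrel\Theta b$ if $a,b$ begin an infinite indiscernible sequence; this implies that $a$ and $b$ are at most one step apart.

\begin{thm}\label{thm:lascar}
Let $p\in S(\emptyset)$ be an amenable type in an arbitrary theory. If $a,b\models p$ have the same Lascar strong type, then $a\mathrel\Theta a'\mathrel\Theta b$ for some $a'$. In particular, Lascar and Kim--Pillay strong types agree on $p$.
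\end{thm}

The bound is attained (Example \ref{ex:theory}). For extension bases in NTP$_2$ theories, the same bound is due to Simon \cite{Sim}, improving on \cite{BYC}.

The proofs have two parts. In Section \ref{sec:bohr}, we ignore definability and show that sets of return times, and also thick sets, almost contain Bohr sets. For return times this is F{\o}lner's argument \cite{Fol}, which we adapt to approximate groups. For its versions in amenable groups see \cite{Lan,BBF}, and for model-theoretic treatments see \cite{CHP,Con}. The statement about thick sets (Proposition \ref{prop:clique}) is a non-commutative relative of the theorem of Bergelson, Furstenberg and Weiss \cite{BFW} that $\Delta^*_r$-sets of integers are piecewise Bohr, which was extended in \cite{HK,BDGL}.

The resulting Bohr sets are definable only in an expansion of the language. In Section \ref{sec:descent}, we return to the original language and parameters. The closest earlier result is \cite[Theorem 5.2]{Mas}, which rests on the theorems of Beth and Schlichting and doubles the length of the products involved. The idea of comparing two copies of the expansion is shared with that approach. We maximize a Haar measure, and lose only a null set (Theorem \ref{thm:descent}); this step uses no amenability. Theorems \ref{thm:main} and \ref{thm:flows} are proved in Section \ref{sec:components}, where we also remove a hypothesis from the result of \cite{HKP} on $\bigvee$-definable group topologies. Theorem \ref{thm:lascar} is proved in Section \ref{sec:lascar}.

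\section{Some notions and definitions}

We fix a complete $\lL$-theory $T$ with monster model $\C$. The letters $A$ and $M$ denote a small set and a small model. Monster models are taken to be special models of large cofinality, so their reducts are monster models as well, and countable unions of small sets are small. On a compact space, an invariant Borel probability measure yields an invariant Radon one by the Riesz theorem, so nothing is lost by using Radon measures.

An \emph{approximate group} is a pair $(\Gamma,\Lambda)$, where $\Gamma$ is a group generated by a symmetric set $\Lambda\ni 1$ and $\Lambda^2$ is covered by finitely many, say $c$, left translates of $\Lambda$. Then $\Lambda^n$ is covered by $c^{n-1}$ of them. A set $B\subseteq\Gamma$ is \emph{generic} if finitely many left translates of $B$ cover $\Lambda$. A symmetric set $D$ is \emph{thick} if for every $n$ there is $r$ such that any $g_1,\dots,g_r\in\Lambda^n$ satisfy $g_i^{-1}g_j\in D$ for some $i<j$. Thick sets are generic, and $B^{-1}B$ is thick if $B$ is generic.

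Throughout, $(G,X)$ is an approximate group in which $X$ is a $\emptyset$-definable subset of an ambient $\emptyset$-definable group. A reader interested only in definable groups may take $X=G$ and $\Lambda=\Gamma$ everywhere; all our locally compact spaces are then compact. Every type-definable subset of $G$ lies in some $X^n$. We say that $G^{00}_A$ \emph{exists} if $G$ has an $A$-type-definable subgroup of bounded index. In that case $G^{00}_A$ is normal and contains $G^{000}_A$.

\begin{fct}[{\cite[subsection ``Connected components and thick sets'']{HKP}}]\label{fct:P}
The $A$-definable thick subsets of $G$ are closed under finite intersections, their intersection is $P_A$, and $\langle P_A\rangle=G^{000}_A$.
\end{fct}

By a \emph{kernel} we mean a normal type-definable subgroup $K\le G$ of bounded index; $\pi_K\colon G\to G/K$ is the quotient map. We use the standard properties of the logic topology (see \cite[\S7]{HPP}). The group $G/K$ is Hausdorff, locally compact and $\sigma$-compact, and it does not change if we enlarge the monster model or the language. The image of a type-definable set is compact, and the preimage of a compact set is type-definable. For definable $B$, the set $\{aK:aK\subseteq B\}$ is open, and $B$ is generic if $B\supseteq K$. If $K$ is defined over $M$, then $\pi_K$ factors through a continuous proper map on the locally compact space $S_G(M):=\bigcup_nS_{X^n}(M)$.

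A \emph{factor} of $S_G(M)$ is a continuous, proper, equivariant surjection $f$ onto a locally compact Hausdorff space $Y$ on which $G(M)$ acts by homeomorphisms. The fibers $Q_y$ are $M$-type-definable, and so is $Z^f$ whenever $Z$ is. For an $M$-type-definable subgroup $H$, the factor $S_{G/H}(M)$ is obtained by identifying $\tp(a/M)$ with $\tp(ah/M)$ for $h\in H$. Here $Z^f=ZH$ for $M$-type-definable $Z$. The space $S_{G/H}(\C)$ is defined in the same way, using a bigger monster model. If $G(M)$ normalizes $H$, then $S_{H\backslash G}(M)$ is also a factor, with $Z^f=HZ$.

\section{Invariant measures and Bohr sets}\label{sec:bohr}

In this section, $(\Gamma,\Lambda)$ is an arbitrary approximate group.

\subsection{A smallness notion}

We need a form of ``upper Banach density zero'' which gives an ideal without amenability and is preserved by elementary equivalence. Related densities are studied in \cite{Ban}.

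\begin{dfn}
A set $Z\subseteq\Gamma$ is \emph{$k$-sparse} if there is $m\geq1$ such that for every $F\subseteq\Lambda^k$ with $|F|\le k$ there are $g_1,\dots,g_m\in\Lambda$ with $\sum_{i}1_{g_iFZ}\le m/k$ everywhere. It is \emph{null} if it is $k$-sparse for every $k\geq 1$.
\end{dfn}

\begin{lem}\label{lem:ideal}
If $Z_1$ is $2ck$-sparse and $Z_2$ is null, then $Z_1\cup Z_2$ is $k$-sparse. The null sets form an ideal, which is invariant under left and right translations and contains no generic set.
\end{lem}

\begin{proof}
Let $m_1$ witness that $Z_1$ is $2ck$-sparse, and let $m_2$ witness that $Z_2$ is $2ckm_1$-sparse. Given $F$, choose $g_1,\dots,g_{m_1}$ for $Z_1$ and $F$, and then $g'_1,\dots,g'_{m_2}$ for $Z_2$ and $\bigcup_ig_iF$. Then
\[
\sum_{i,j}1_{g'_jg_iF(Z_1\cup Z_2)}\le \frac{m_1m_2}{ck}.
\]
For some $m:=\lceil m_1m_2/c\rceil$ of the pairs $(i,j)$, the products $g'_jg_i\in\Lambda^2$ lie in a single translate $e\Lambda$. Multiplying them by $e^{-1}$ gives the required $m$ elements of $\Lambda$.

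So the null sets form an ideal, and its invariance is immediate from the definition. If $\Lambda\subseteq FZ$ with $F$ finite, then $1\in gFZ$ for all $g\in\Lambda$, so $Z$ is not null.
\end{proof}

For a definable $Z\subseteq G$ and fixed $k,m$, the condition in the definition is first order. Thus, an $M$-definable $Z$ is null in $(G,X)$ if and only if $Z(M)$ is null in $(G(M),X(M))$. Call a type-definable subset of $G$ \emph{negligible} if it lies in a null definable set, and \emph{wide} otherwise. Cosets of kernels are wide. By compactness, negligibility is not affected by expanding the language, and a type-definable set covered by boundedly many negligible sets is negligible. In particular, every wide $M$-type-definable set contains a wide complete type over $M$.

\subsection{Compact vectors and return times}

Let $\Gamma$ act orthogonally on a real Hilbert space $\hH$. A vector $\xi$ is \emph{compact} if $\Lambda\xi$ is totally bounded; then so is every $\Lambda^n\xi$. The compact vectors form a closed invariant subspace $\hH_c$. Put
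\[
B(\xi,\epsilon):=\{g\in\Gamma:\|g\xi-\xi\|<\epsilon\}.
\]
If $\xi$ is compact, a finite $\epsilon$-net in $\Lambda\xi$ shows that $B(\xi,\epsilon)\cap\Lambda^2$ is generic. A \emph{Bohr set} is a set $B(\xi,\epsilon)$, with $\xi$ compact in some representation and $\epsilon>0$, which is contained in a power of $\Lambda$.

The next lemma is a local form of the Jacobs--de Leeuw--Glicksberg decomposition \cite{dLG}.

\begin{lem}\label{lem:mixing}
If $v\perp\hH_c$, $w\in\hH$ and $\epsilon>0$, then $Z:=\{g:|\langle gv,w\rangle|\geq\epsilon\}$ is null.
\end{lem}

\begin{proof}
Projecting $w$ to $\hH_c^\perp$ and rescaling, we may assume that $\hH_c=0$ and $\|v\|,\|w\|\le1$.

\begin{clm}
In a representation without non-zero compact vectors, $0$ is in the weak closure of $\Lambda u$ for every vector $u$.
\end{clm}

\begin{clmproof}
The weak closure $C$ of $\Lambda u$ is weakly compact, so it has an element $u'$ of least norm. The weak closure $C'$ of $\Lambda u'$ lies in that of $\Lambda^2u$, hence in finitely many translates of $C$. So every element of $C'$ has norm at least $\|u'\|$, and therefore exactly $\|u'\|$. The weak and norm topologies agree on a sphere, so $C'$ is norm compact. Thus $u'=0$.
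\end{clmproof}

Given $k$, take $m\geq2k^2/\epsilon^2$, and let $|F|\le k$. Applying the claim to $(ew)_{e\in F}\in\hH^F$, choose successively $g_1,\dots,g_m\in\Lambda$ with $|\langle g_iew,g_jew\rangle|\le1/m$ for all $j<i$ and $e\in F$. For each $e$, the Gram matrix of the vectors $g_iew$ has norm at most $2$, so $\sum_i\langle xv,g_iew\rangle^2\le2$ for all $x\in\Gamma$. But $x\in g_ieZ$ means that $|\langle xv,g_iew\rangle|\geq\epsilon$. Hence $\sum_i1_{g_iFZ}\le2k/\epsilon^2\le m/k$.
\end{proof}

Now let $\Gamma$ act on a measure space $(Y,\nu)$, preserving $\nu$. A measurable set $U$ is \emph{bounded} if $\Lambda U$ lies in a set of finite measure. For such $U$, let $\xi_U$ be the orthogonal projection of $1_U$ to $L^2(\nu)_c$, and put $R(U):=\{g\in\Gamma:\nu(gU\cap U)>0\}$.

\begin{lem}\label{lem:folner}
Let $U$ be bounded with $\nu(U)>0$, and let $\xi=\xi_U$.
\begin{enumerate}
\item $0\le\xi\le1$, and $\xi>0$ almost everywhere on $U$.
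\item $B(\xi,\|\xi\|/2)\setminus R(U)$ is null.
\item If $R(U)\subseteq\Lambda^n$ for some $n$, then $B(\xi,\epsilon)$ is a Bohr set whenever $0<\epsilon\le\|\xi\|/4$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Truncation of functions to $[0,1]$ is an equivariant $1$-Lipschitz map of $L^2(\nu)$, so it preserves compact vectors. As $\xi_V$ is the unique compact vector nearest to $1_V$, we get $0\le\xi_V\le1$ for all bounded $V$. Let $V\subseteq U$ have positive measure, and take $V'\supseteq\Lambda V$ of finite measure. Then $\langle g1_V,1_{V'}\rangle=\nu(V)$ for all $g$ in the non-null set $\Lambda$, so $\xi_V\neq0$ by Lemma \ref{lem:mixing}. Since $\xi=\xi_V+\xi_{U\setminus V}\geq\xi_V$, we obtain $\int_V\xi\,d\nu\geq\|\xi_V\|^2>0$.

(2) With $v:=1_U-\xi$, we have $\nu(gU\cap U)=\langle g\xi,\xi\rangle+\langle gv,v\rangle$. On $B(\xi,\|\xi\|/2)$, the first summand is at least $\|\xi\|^2/2$. So $|\langle gv,v\rangle|\geq\|\xi\|^2/2$ on the set in question, and Lemma \ref{lem:mixing} applies.

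(3) If $g\in B(\xi,\epsilon)$, then $g(B(\xi,\epsilon)\cap\Lambda^2)$ is a generic subset of $B(\xi,\|\xi\|/2)$. By (2), it meets $R(U)$, so $g\in\Lambda^{n+2}$.
\end{proof}

\subsection{Thick sets and ambits}

By an \emph{ambit} of $(\Gamma,\Lambda)$ we mean a locally compact Hausdorff space $Y$ on which $\Gamma$ acts by homeomorphisms, together with a point $y_0$ with dense orbit, subject to two conditions. Each $\Lambda^ny_0$ is relatively compact, and for each relatively compact $V$ the set
\[
N(V):=\{g\in\Gamma:gy_0\in V\}
\]
lies in some $\Lambda^n$. Fix an ambit with a non-zero invariant Radon measure $\nu$. If $V$ is open and $N(V)\subseteq\Lambda^n$, then density of the orbit gives $\Lambda V\subseteq\overline{\Lambda^{n+1}y_0}$ and $R(V)\subseteq\Lambda^{2n}$. So all of Lemma \ref{lem:folner} applies to relatively compact open sets of positive measure.

For $B\subseteq\Gamma$, consider the closed set
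\[
Y_B:=\{y\in Y: B\cap N(V)\text{ is non-null for every open }V\ni y\}\subseteq\overline{By_0}.
\]
By Lemma \ref{lem:ideal}, $Y_{B\cup B'}=Y_B\cup Y_{B'}$ and $Y_{gB}=gY_B$.

\begin{lem}\label{lem:YB}
If $V$ is open and $\nu(V)>0$, then $N(V)$ is non-null. If $B$ is generic, then $\nu(Y_B)>0$.
\end{lem}

\begin{proof}
We may assume that $V$ is relatively compact. Suppose that $\sum_{i\le m}1_{g_iN(V)}\le m/k$ with $g_i\in\Lambda$. Then $\sum_i1_{g_iV}\le m/k$ on the orbit of $y_0$, and so everywhere, as $V$ is open. Integrating gives $\nu(V)\le\nu(\overline{\Lambda V})/k$, which fails for large $k$.

For the second assertion, take such a $V$ and a finite $F$ with $N(V)\subseteq FB$. By the first assertion, $V\cap\supp\nu\subseteq Y_{FB}=FY_B$.
\end{proof}

The following proposition is the source of all our bounds equal to $2$.

\begin{prop}\label{prop:clique}
Let $D\subseteq\Gamma$ be thick, and let $U\subseteq Y$ be open, relatively compact and disjoint from $Dy_0$. Then $\nu(U\cap Y_{B(\xi_U,\epsilon)})=0$ for all sufficiently small $\epsilon>0$.
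\end{prop}

\begin{proof}
Write $\xi=\xi_U$, and suppose that this measure is positive for every $\epsilon>0$. Let $r$ witness the thickness of $D$ on a power of $\Lambda$ containing $N(U)$. We will find $g_1,\dots,g_r$ with
\[
g_iy_0\in V_i:=U\cap g_1U\cap\dots\cap g_{i-1}U .
\]
Then $g_l^{-1}g_iy_0\in U$, and so $g_l^{-1}g_i\notin D$, for all $l<i$. This contradicts the choice of $r$.

For $i=r,r-1,\dots,1$ in turn, choose $\epsilon_i>0$ such that $\epsilon_i\|1_U\|<\delta_j/2r$ for all $j>i$, and put
\[
U_i:=U\cap Y_{B(\xi,\epsilon_i)},\qquad\delta_i:=\int_{U_i}\xi^{i-1}\,d\nu ,
\]
where $\xi^0:=1$. By Lemma \ref{lem:folner}(1), $\delta_i>0$. We now choose $g_1,g_2,\dots$ so that, for all $0\le i<j\le r$,
\[
I(i,j):=\int_{U_j}1_{g_1U}\cdots1_{g_iU}\,\xi^{j-1-i}\,d\nu\ \geq\ \Bigl(1-\frac ir\Bigr)\delta_j.\tag{$*$}
\]
For $i=0$, this is the definition of $\delta_j$.

Suppose that $g_1,\dots,g_{i-1}$ have been chosen. Then $\nu(U_i\cap V_i)=I(i-1,i)>0$, so the open set $V_i$ meets $Y_{B(\xi,\epsilon_i)}$. Hence $B(\xi,\epsilon_i)\cap N(V_i)$ is non-null. For $j>i$, put $w_j:=1_{U_j\cap V_i}\,\xi^{j-1-i}$, so that $\|w_j\|\le\|1_U\|$. By Lemmas \ref{lem:ideal} and \ref{lem:mixing}, there is $g_i\in B(\xi,\epsilon_i)\cap N(V_i)$ with $|\langle g_i(1_U-\xi),w_j\rangle|<\delta_j/2r$ for all $j>i$. Then
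\begin{align*}
I(i,j)-I(i-1,j)&=\langle g_i1_U-\xi,w_j\rangle\\
&=\langle g_i(1_U-\xi),w_j\rangle+\langle g_i\xi-\xi,w_j\rangle\ \geq\ -\delta_j/r,
\end{align*}
which gives $(*)$.
\end{proof}

\section{From an expansion to the original language}\label{sec:descent}

No amenability is assumed in this section. When the language is expanded, $G^{00}_A$ and $\aut(\C/A)$ always refer to $\lL$.

\subsection{Full open sets}

Let $L$ be a $\sigma$-compact locally compact group and $C\le L$ a compact subgroup. Up to a scalar, $L/C$ has a unique non-zero invariant Radon measure, namely the image of left Haar measure. We denote both measures by $\lambda$. Call an open set $O\subseteq L/C$ \emph{full} if it contains every open $V$ with $\lambda(V\setminus O)=0$. Two full sets which agree almost everywhere are equal.

The preimage $O'\subseteq L$ of a full set $O\subseteq L/C$ is full. Indeed, by inner regularity there is a largest open $V'$ with $\lambda(V'\setminus O')=0$. It is right $C$-invariant, so it is the preimage of an open $V$ with $\lambda(V\setminus O)=0$. Hence $V'\subseteq O'$.

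For a kernel $K$ and a relatively compact open $O\subseteq G/K$, put
\[
\wO:=\pi_K^{-1}(O),\qquad s(O):=\lambda(O)/\lambda(\pi_K(X)).
\]
The denominator is positive, since countably many translates of $X$ cover $G$. If $O\subseteq\pi_K(X^n)$, then $s(O)\le c^{n-1}$.

\begin{lem}\label{lem:ratio}
Let $K_2\le K_1$ be kernels, and let $O_i\subseteq G/K_i$ be full and relatively compact, with $\wO_1\subseteq\wO_2$. Then $s(O_1)\le s(O_2)$, and equality implies $\wO_1=\wO_2$.
\end{lem}

\begin{proof}
The natural map $\tau\colon G/K_2\to G/K_1$ is the quotient by a compact subgroup. Normalize the Haar measures so that $\tau$ preserves them. Then $\lambda(O_1)=\lambda(\tau^{-1}O_1)\le\lambda(O_2)$ and $\lambda(\pi_{K_1}(X))\geq\lambda(\pi_{K_2}(X))$. This proves the inequality. In the case of equality, the full sets $\tau^{-1}O_1\subseteq O_2$ have the same finite measure, so they coincide.
\end{proof}

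\begin{lem}\label{lem:invariant}
Let $K$ be a kernel in some expansion of the language, and let $O\subseteq G/K$ be non-empty, open and relatively compact. If $\wO$ is $\aut(\C/A)$-invariant, then $G^{00}_A$ exists and $\wO G^{00}_A=\wO$.
\end{lem}

\begin{proof}
The stabilizer of $O$ under right translation is closed, being also the stabilizer of the closed complement of $O$. It lies in $O^{-1}O$, so it is compact. Its preimage $S=\{g\in G:\wO g=\wO\}$ is therefore a subgroup of bounded index which is type-definable in the expansion. The $\lL$-types over $A$ realized in $S$ form a closed set, and $S$ is $\aut(\C/A)$-invariant. So $S$ is $A$-type-definable in $\lL$, and $G^{00}_A\le S$.
\end{proof}

\begin{lem}\label{lem:haarnull}
Let $K$ be a kernel, and let $C\subseteq G/K$ be a compact set with $\lambda(C)=0$. For every $k$, there is an open $V\supseteq C$ such that $\pi_K^{-1}(V)$ is $k$-sparse.
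\end{lem}

\begin{proof}
Write $\pi=\pi_K$ and $\Omega=\pi(X)$, and assume $\lambda(\Omega)=1$. As $\lambda(C^{-1})=0$ and the modular function is bounded on $\Omega^k$, there is an open $V_1\supseteq C$ with $\lambda(V_1^{-1}l^{-1})\le1/2k^2$ for all $l\in\Omega^k$. By compactness, there are an open $V\supseteq C$ and a neighborhood $U$ of $1$ with $UlV\subseteq lV_1$ for all $l\in\Omega^k$. Partition $\Omega$ into finitely many non-empty Borel sets $\Omega_t$ with $\Omega_t^{-1}\Omega_t\subseteq U$, and pick $x_t\in X$ with $\pi(x_t)\in\Omega_t$.

If $e\in X^k$ and $x\in x_te\pi^{-1}(V)$, then $\Omega_t^{-1}\pi(x)\subseteq U\pi(e)V\subseteq\pi(e)V_1$, that is, $\Omega_t\subseteq\pi(x)V_1^{-1}\pi(e)^{-1}$. Consequently,
\[
\sum_t\lambda(\Omega_t)\,1_{x_tF\pi^{-1}(V)}\le 1/2k
\]
for all $F\subseteq X^k$ with $|F|\le k$. Replace the weights $\lambda(\Omega_t)$ by non-negative rationals $m_t/m$ with sum $1$ and total error at most $1/2k$, and list each $x_t$ exactly $m_t$ times.
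\end{proof}

\subsection{A descent theorem}

\begin{thm}\label{thm:descent}
Let $K_0$ be a kernel in some expansion of the language. Then $G^{00}_A$ exists. Moreover, if $a\in G$ and $W$ is a subset of the ambient group which is $A$-definable in $\lL$, then
\[
W\cap aK_0\text{ is negligible}\quad\Longrightarrow\quad W\cap aG^{00}_A\text{ is negligible}.
\]
\end{thm}

The existence assertion is due to Massicot \cite{Mas}; it comes out of the proof again.

\begin{proof}
Naming parameters, assume that $A=\emptyset$. We will show the following.
\begin{itemize}
\item[$(\dagger)$] If $D\subseteq G$ is $\emptyset$-definable in $\lL$ and $aK_0\setminus D$ is negligible, then $G^{00}_\emptyset$ exists and $aG^{00}_\emptyset\setminus D$ is negligible.
\end{itemize}
Existence then follows by taking $a=1$ and $D=X^n\supseteq K_0$. The implication follows by taking $D=X^n\setminus W$, where $X^n\supseteq aK_0\cup aG^{00}_\emptyset$.

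So fix $D$ and $a$ as in $(\dagger)$. Let $T_0$ be the theory of the given expansion, with $a$ and the parameters of $K_0$ named. Consider all pairs $(T',K)$, where $T'\supseteq T$ is a complete theory in a larger language and $K$ is a kernel which is $\emptyset$-type-definable in $T'$. In a monster model of $T'$, put
\[
O_K:=\{bK\in G/K:bK\setminus D\text{ is negligible}\}.
\]
Thus $b\in\wO_K$ if and only if $bB\setminus D$ is null for some $B\supseteq K$ which is $\emptyset$-definable in $T'$. Hence $O_K$ is unchanged when we enlarge the monster model or the language. Clearly $K'\le K$ implies $\wO_K\subseteq\wO_{K'}$. As cosets of $K$ are wide, $O_K\subseteq\pi_K(D)$.

\begin{clm}
$O_K$ is open and full.
\end{clm}

\begin{clmproof}
If $bK\subseteq D\cup Z$ with $Z$ definable and null, then the cosets contained in $D\cup Z$ form an open neighborhood of $bK$ inside $O_K$.

Now let $V$ be open with $\lambda(V\setminus O_K)=0$, and let $bK\in V$. Choose a definable $B\supseteq bK$ with $\pi_K(B)\subseteq V$. The set $\pi_K(B)\setminus O_K$ is compact and has measure zero. Given $k$, Lemma \ref{lem:haarnull} provides an open superset $V'$ of it with $\pi_K^{-1}(V')$ being $2ck$-sparse. The type-definable set $(B\setminus D)\setminus\pi_K^{-1}(V')$ is covered by the boundedly many negligible sets $b'K\setminus D$, $b'K\in O_K$, so it lies in a null set. By Lemma \ref{lem:ideal}, $B\setminus D$ is $k$-sparse. As $k$ was arbitrary, $bK\in O_K$.
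\end{clmproof}

Let $s_0<\infty$ be the supremum of $s(O_K)$ over all pairs, and choose pairs $(T_i,K_i)$, $i\geq1$, with $s(O_{K_i})\to s_0$. Rename symbols so that the languages of $T_0,T_1,\dots$ pairwise intersect in $\lL$. By Robinson's joint consistency theorem, some complete theory $T'$ contains all the $T_i$. Put $K:=\bigcap_{i\geq0}K_i$, and work in a monster model $\C'$ of $T'$. Then $a\in\wO_K$, and $s(O_K)=s_0$ by Lemma \ref{lem:ratio}.

\begin{clm}
$\wO_K$ is invariant under every $\lL$-automorphism $\sigma$ of $\C'$.
\end{clm}

\begin{clmproof}
Add a second copy of each symbol outside $\lL$, and interpret it in $\C'$ as the $\sigma$-image of the first. Pass to a monster model $\C''$ extending this structure elementarily. There we have the kernel $K$ and its copy $K^\sigma$. Since the copy is defined in a renamed version of $T'$, we have $s(O_{K^\sigma})=s_0$. Also $s(O_{K\cap K^\sigma})\le s_0$ by the definition of $s_0$. So Lemma \ref{lem:ratio} yields
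\[
\wO_K=\wO_{K\cap K^\sigma}=\wO_{K^\sigma}.
\]
On the other hand, $\sigma$ preserves $X$, $D$ and the group law. Hence, for $b\in G(\C')$, we have $b\in\wO_K$ if and only if $\sigma(b)\in\wO_{K^\sigma}$.
\end{clmproof}

By Lemma \ref{lem:invariant}, $G^{00}_\emptyset$ exists and $aG^{00}_\emptyset\subseteq\wO_K$. So $aG^{00}_\emptyset\setminus D$ is covered by boundedly many negligible sets, and is therefore negligible. This conclusion depends only on the $\lL$-type of $a$, so it holds in the original monster model.
\end{proof}

\begin{cor}\label{cor:bohr}
Let $A\subseteq M$, and let $B_0$ be any Bohr set of $(G(M),X(M))$. Then $G^{00}_A$ exists, and there is an $A$-definable $B$ with $G^{00}_A\subseteq B\subseteq G$ and the following property: for every $A$-definable $W$, if $W(M)\cap B_0$ is null, then $W\cap B$ is null.
\end{cor}

\begin{proof}
Write $B_0=B(\xi,\epsilon)$, and for $k\geq1$ put
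\[
B_k:=\{g\in G(M):\|ge\xi-e\xi\|\le2^{-k}\epsilon\text{ for all }e\in X(M)^k\}.
\]
These sets are symmetric, $B_1\subseteq B_0$, $B_{k+1}^2\subseteq B_k$, and $x^{-1}B_{k+1}x\subseteq B_k$ for $x\in X(M)$. They are generic: if $3\delta\le2^{-k}\epsilon$ and $\eta$ is the direct sum of the vectors in a finite $\delta$-net of $X(M)^k\xi$, then $B(\eta,\delta)\subseteq B_k$. Expand $M$ by predicates for all the $B_k$, and let $B_k^*$ be their interpretations in a monster model. Then $K:=\bigcap_kB_k^*$ is a kernel and $B_2^*K\subseteq B_0^*$. By Theorem \ref{thm:descent}, $G^{00}_A$ exists.

The group $G^{00}_A$ is covered by boundedly many, and hence finitely many, sets $B_2^*g$ with $g\in G^{00}_A$. By compactness, there is a set $B$, $A$-definable in $\lL$, with $G^{00}_A\subseteq B\subseteq B_2^*G^{00}_A$. Suppose that $W(M)\cap B_0$ is null. Then so is $W\cap B_0^*$, and thus $W\cap bK$ is negligible for all $b\in B_2^*$. By Theorem \ref{thm:descent}, each $W\cap bG^{00}_A$ with $b\in B_2^*$ is negligible. Boundedly many of these sets cover $W\cap B$.
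\end{proof}

\section{Measures and connected components}\label{sec:components}

\subsection{Measures and stabilizers}

In the following stabilizer theorem, neither the action nor the measure has to be definable in any sense.

\begin{thm}\label{thm:stab}
Let $A\subseteq M$, let $G(M)$ act on a measure space $(Y,\nu)$ preserving $\nu$, and let $U$ be a bounded set of positive measure. If $D\subseteq G$ is $A$-definable and contains $R(U)$, then $G^{00}_A$ exists, $G^{00}_A\setminus D$ is negligible, and $G^{00}_A\subseteq DD^{-1}$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:folner}, there is a Bohr set $B_0$ with $B_0\setminus D(M)$ null. Corollary \ref{cor:bohr}, applied to the complement of $D$, gives the first two assertions. For $g\in G^{00}_A$, the set $G^{00}_A\setminus(D\cap g^{-1}D)$ is then negligible, while $G^{00}_A$ is wide. So some $x\in D$ satisfies $gx\in D$.
\end{proof}

\subsection{Flows and connected components}\label{sub:flows}

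Fix a factor $f\colon S_G(M)\to Y$ with a non-zero invariant Radon measure $\nu$. Then $(Y,f(1))$ is an ambit of $(G(M),X(M))$. Applying Theorem \ref{thm:stab} to a relatively compact open set of positive measure, we see that $G^{00}_M$ exists.

Since $f$ is proper, the $M$-definable supersets of $Q_y$ and the preimages of the neighborhoods of $y$ generate the same filter. So, for $M$-definable $B\subseteq G$,
\[
Y_{B(M)}=\{y\in Y:Q_y\cap B\text{ is wide}\}.\tag{$**$}
\]
For the same reason, Lemma \ref{lem:YB} shows that $Q_y$ is wide for every $y\in\supp\nu$.

\begin{prop}\label{prop:thick}
For every $M$-definable thick $D\subseteq G$, there is an $M$-definable $B$ with $G^{00}_M\subseteq B\subseteq G$ and $\nu(Y_{B(M)}\setminus f(D))=0$.
\end{prop}

\begin{proof}
Take $n$ with $G^{00}_M\subseteq X^n$ and a relatively compact open $U_0\supseteq f(X^n)$. Put $U:=U_0\setminus f(D)$. For $B\subseteq X^n$, we have $Y_{B(M)}\setminus f(D)\subseteq U$. So if $\nu(U)=0$, we can take $B=X^n$. Otherwise, Proposition \ref{prop:clique} and Lemma \ref{lem:folner}(3) give a Bohr set $B_0$ with $\nu(U\cap Y_{B_0})=0$. Let $B\subseteq X^n$ be as in Corollary \ref{cor:bohr} for $A=M$. It remains to see that $Y_{B(M)}\subseteq Y_{B_0}$. If $y\notin Y_{B_0}$, then $W(M)\cap B_0$ is null for some $M$-definable $W\supseteq Q_y$. Hence $W\cap B$ is null, and $y\notin Y_{B(M)}$ by $(**)$.
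\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flows}]
(1) Let $D$ and $B$ be as in Proposition \ref{prop:thick}. Choose an $M$-definable $B'\supseteq G^{00}_M$ with $B'B'\subseteq B$, and let $g\in B'(M)$. Both $Y_{B'(M)}$ and $gY_{B'(M)}$ lie in $Y_{B(M)}$, and $\nu(Y_{B'(M)})>0$ by Lemma \ref{lem:YB}. So there is $y$ with $y,gy\in f(D)$. Writing $y=f(a)$ with $a\in D$, we get $ga\in D^f$, and so $g\in D^fD$.

Thus every $M$-definable superset of the $M$-type-definable set $D^fD$ contains $B'(M)$, and hence $B'$. It follows that $G^{00}_M\subseteq D^fD$. By Fact \ref{fct:P} and compactness, the intersection of the sets $D^fD$ is $P_M^fP_M$.

(2) Put $Q:=Q_y$. Every $M$-definable $W$ with $Q\subseteq W\subseteq G$ contains the preimage of a relatively compact open $U\ni y$. Then $\nu(U)>0$ and $R(U)\subseteq WW^{-1}$, so $G^{00}_M\setminus WW^{-1}$ is negligible by Theorem \ref{thm:stab}. By compactness, every wide type-definable subset of $G^{00}_M$ meets $QQ^{-1}$.

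As $Q$ is wide, it contains (the set of realizations of) a wide type $q\in S_G(M)$. Let $C$ be the coset of $G^{00}_M$ containing $q$. For $b\in C$, the set $qb^{-1}\subseteq G^{00}_M$ is wide, so it meets $QQ^{-1}$. This gives $b\in QQ^{-1}q$. Hence $C\subseteq QQ^{-1}Q$, and $G^{00}_M=Cq^{-1}\subseteq(QQ^{-1})^2$.
\end{proof}

Taking $Y=S_{H\backslash G}(M)$ in item (1), we obtain

\begin{cor}\label{cor:right}
Let $H\le G$ be $M$-type-definable and normalized by $G(M)$. If $S_{H\backslash G}(M)$ has a non-zero invariant Radon measure, then $HG^{00}_M=HG^{000}_M=HP_M^2$.
\end{cor}

Suppose now that $G$ is definable and $G(M)$ is a topological group, with group of infinitesimals $\mu$ (computed in an expansion if necessary). Recall from \cite{KrPi,HKP} that $G^{00}_{\defi,\topo}=\mu G^{00}_M$. If there is a basis of definable neighborhoods of $1$ and $G(M)$ is definably topologically amenable, that is, $S_{\mu\backslash G}(M)$ has an invariant probability measure, then Corollary \ref{cor:right} reads $G^{00}_{\defi,\topo}=\mu P_M^2$.

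In general, the universal definable topological ambit of $G(M)$ is a factor $f\colon S_G(M)\to Y$, and $G(M)$ is \emph{weakly definably topologically amenable} if $Y$ has an invariant probability measure. The group $G^{000+}_{\defi,\topo}$ is the normal closure of $\{ab^{-1}:f(a)=f(b)\}$. As recalled in \cite{HKP}, one always has $\mu\le G^{000+}_{\defi,\topo}\le G^{00}_{\defi,\topo}$.

\begin{cor}
Conjecture \ref{conj} is true.
\end{cor}

\begin{proof}
For $y$ in the support of an invariant measure, Theorem \ref{thm:flows}(2) gives $G^{00}_M\subseteq(Q_yQ_y^{-1})^2\subseteq G^{000+}_{\defi,\topo}$. Hence $\mu G^{00}_M\le G^{000+}_{\defi,\topo}$.
\end{proof}

\subsection{Coset spaces and connected components}

To pass from a model to an arbitrary parameter set, we maximize a Haar measure once more. This time the language stays fixed, and we use all invariant measures simultaneously.

\begin{proof}[Proof of Theorem \ref{thm:main}]
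\setcounter{claimcounter}{0}
Let $f\colon S_G(\C)\to Y:=S_{G/H}(\C)$ be the quotient map. For definable $Z\subseteq G$, we write $f(Z)$ for the image of $S_Z(\C)$. Let $\mathfrak M$ be the set of invariant Radon measures $\nu$ on $Y$ with $\nu(f(X))=1$. Every compact subset of $Y$ is covered by finitely many translates of $f(X)$, so $\mathfrak M$ is non-empty and closed under countable convex combinations. Fix a model $M\supseteq A$. The measures in $\mathfrak M$ project to $S_{G/H}(M)$, so $K_0:=G^{00}_M$ exists. Fix also an $A$-definable thick set $D\subseteq G$.

For a kernel $K$, the space $G/KH$ is the quotient of $G/K$ by the compact subgroup $\pi_K(H)$. The natural map $\rho_K\colon Y\to G/KH$ is continuous, proper and equivariant, so it sends each $\nu\in\mathfrak M$ to a positive multiple of $\lambda$. Let $V_{\nu,K}$ be the largest open $V\subseteq G/KH$ with
\[
\nu\bigl(\rho_K^{-1}(V)\setminus f(D)\bigr)=0.
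\]
It is full. It lies in the compact set $\rho_K(f(D))$, since non-empty open sets have positive measure $\lambda$.

\begin{clm}
Among the sets $V_{\nu,K}$, $\nu\in\mathfrak M$, there is a smallest one, say $V_K$.
\end{clm}

\begin{clmproof}
If $\nu_0=\sum_{i\geq1}2^{-i}\nu_i$, then $V_{\nu_0,K}\subseteq V_{\nu_i,K}$ for all $i$. So $\lambda(V_{\nu,K})$ attains its minimum at some $\nu_0$. For any $\nu$, the full set $V_{(\nu+\nu_0)/2,K}\subseteq V_{\nu,K}\cap V_{\nu_0,K}$ has the same measure as $V_{\nu_0,K}$, and so equals it.
\end{clmproof}

Let $O_K\subseteq G/K$ be the preimage of $V_K$. It is full and lies in $\pi_K(DH)$, and $\wO_KH=\wO_K$. If $K'\le K$, the preimage of $V_{\nu,K}$ lies in $V_{\nu,K'}$ for each $\nu$, so $\wO_K\subseteq\wO_{K'}$. Every $\sigma\in\aut(\C/A)$ acts on $Y$, preserving $f(D)$ and permuting $\mathfrak M$. Therefore $\sigma(\wO_K)=\wO_{\sigma K}$ and $s(O_{\sigma K})=s(O_K)$.

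\begin{clm}
$1\in\wO_{K_0}$.
\end{clm}

\begin{clmproof}
Let $\nu\in\mathfrak M$. Let $f'\colon S_G(M)\to Y':=S_{G/H}(M)$ be the quotient map, and let $\nu'$ be the image of $\nu$ on $Y'$. The map $\rho_{K_0}$ factors through a map $\rho'$ on $Y'$. Since $DH$ is $M$-type-definable, $f(D)$ is the preimage of $f'(D)$ in $Y$.

Take $B$ from Proposition \ref{prop:thick}, applied to $f'$ and $\nu'$. Let $V\subseteq G/K_0H$ be the image of $\{aK_0:aK_0\subseteq B\}$; it is an open neighborhood of the trivial coset. Consider $y\in\supp\nu'$ with $\rho'(y)\in V$. Then $Q_y\subseteq aK_0H$ for some $aK_0\subseteq B$. As $Q_yH=Q_y$, the wide set $Q_y$ is covered by boundedly many sets $(Q_y\cap B)h$ with $h\in H$. So $Q_y\cap B$ is wide, and $y\in Y'_{B(M)}$ by $(**)$. By the choice of $B$, we get $\nu'(\rho'^{-1}(V)\setminus f'(D))=0$, which means that $V\subseteq V_{\nu,K_0}$.
\end{clmproof}

Kernels are closed under countable intersections, and the numbers $s(O_K)$ are bounded. So, by Lemma \ref{lem:ratio}, some kernel $K\le K_0$ maximizes $s(O_K)$ among all kernels. For $\sigma\in\aut(\C/A)$, the same lemma gives
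\[
\wO_K=\wO_{K\cap\sigma K}=\wO_{\sigma K}=\sigma(\wO_K).
\]
By Claim 2 and Lemma \ref{lem:invariant}, $G^{00}_A$ exists and $G^{00}_AH\subseteq\wO_K$.

Let $g\in G^{00}_AH$ and $\nu\in\mathfrak M$. The open set $V_K\cap g^{-1}V_K$ contains the trivial coset, so its preimage in $Y$ has positive measure. Almost every $y$ in this preimage satisfies $y,gy\in f(D)$. Hence the conditions $x\in D$ and $gx\in DH$ are consistent, and $g\in DHD$. Letting $D$ vary, we get $g\in P_AHP_A$ by Fact \ref{fct:P} and compactness. Since $G^{000}_A$ and $G^{00}_A$ are normal, we conclude that
\[
HG^{00}_A\subseteq P_AHP_A\subseteq HG^{000}_A\subseteq HG^{00}_A.\qedhere
\]
\end{proof}

Recall that $X$ is \emph{definably amenable} if the definable subsets of $G$ carry a left-invariant, finitely additive measure giving $X$ measure $1$. Such a measure extends to an invariant Radon measure on $S_G(\C)$, so we may take $H=\{1\}$.

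\begin{cor}\label{cor:approx}
If $X$ is definably amenable, then $G^{00}_A=G^{000}_A=P_A^2$ for every $A$. Hence $G^{00}_A\subseteq Z^4$ for every $A$-definable, generic, symmetric $Z\subseteq G$. In particular, $G^{00}_\emptyset\subseteq X^4$.
\end{cor}

\subsection{$\bigvee$-definable group topologies}

Let $G$ be definable and equipped with a $\bigvee$-definable group topology in the sense of \cite{HKP}. We need only the following facts from that paper. The closure $\cl(Z)$ of an $M$-type-definable set $Z$ is $M$-type-definable, and $\cl$ commutes with directed intersections of $M$-definable sets. An invariant normalized mean on a lattice of sets extends to an invariant, finitely additive probability measure on the Boolean algebra it generates. The equality below was proved in \cite{HKP} under the extra assumption that projections of closed type-definable sets are closed.

\begin{cor}
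If the lattice of closed type-definable subsets of $G$ has a left-invariant normalized mean, then $\cl(G^{00}_M)=\cl(G^{000}_M)$.
\end{cor}

\begin{proof}
The mean gives an invariant probability measure on the Stone space of the generated Boolean algebra. Let $D$ be $M$-definable and thick. The set $\cl(D)$ is generic, so it determines a clopen set $U$ of positive measure, and $R(U)\subseteq\cl(D)\cl(D)^{-1}\subseteq\cl(D^2)$. Apply Theorem \ref{thm:stab} to all $M$-definable supersets of $\cl(D^2)$. By compactness, $G^{00}_M\subseteq\cl(D^2)^2\subseteq\cl(D^4)$. Intersecting over $D$ gives $G^{00}_M\subseteq\cl(P_M^4)\subseteq\cl(G^{000}_M)$.
\end{proof}

\section{Amenable types and Lascar strong types}\label{sec:lascar}

We use the following standard facts (see \cite{CLPZ}). A symmetric formula $\theta(x,y)$ is \emph{thick} if there is $r$ such that any $a_1,\dots,a_r$ satisfy $\theta(a_i,a_j)$ for some $i<j$. The thick formulas over $\emptyset$ are closed under conjunction, and together they define $\Theta$. Equality of Lascar strong types is the transitive closure of $\Theta$, and it is also the orbit relation of the group $\autf_L(\C)$ of Lascar strong automorphisms.

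\begin{proof}[Proof of Theorem \ref{thm:lascar}]
\setcounter{claimcounter}{0}
Take $\Gamma=\Lambda=\aut(\C)$, $Y=S_p(\C)$ and $y_0=\tp(a/\C)$. This is a compact ambit, with an invariant Radon probability measure $\nu$. Choose $\tau\in\autf_L(\C)$ with $\tau(a)=b$.

\begin{clm}
$\tau$ fixes every compact vector $v\in L^2(\nu)$.
\end{clm}

\begin{clmproof}
The vector $v$ is the limit of a sequence of locally constant functions, so it is fixed by $\aut(\C/d)$ for some countable tuple $d$. Thus $v_{\sigma(d)}:=\sigma v$ is well defined for $\sigma\in\Gamma$, and $\|v_{d'}-v_{d''}\|$ depends only on $\tp(d'd'')$. If $(d_i)_{i<\omega}$ is an indiscernible sequence in $\tp(d)$, the vectors $v_{d_i}$ are equidistant and lie in the totally bounded set $\Gamma v$, so they are equal. Hence $v_{d'}$ depends only on the Lascar strong type of $d'$, and $\tau v=v_{\tau(d)}=v$.
\end{clmproof}

Let $\theta$ be a thick formula. The set $D:=\{\sigma\in\Gamma:\ \models\theta(\sigma(a),a)\}$ is thick, and $Dy_0$ is disjoint from the clopen set $U:=[\neg\theta(x,a)]\subseteq Y$. By Proposition \ref{prop:clique}, $\nu(U\cap Y_B)=0$ for some $B=B(\xi_U,\epsilon)$. By the claim, $\tau$ fixes all the vectors $\sigma\xi_U$, so $\tau B=B$ and $\tau Y_B=Y_B$. Therefore $\nu(\tau U\cap Y_B)=0$ as well. Since $\nu(Y_B)>0$ by Lemma \ref{lem:YB}, some type lies outside $U\cup\tau U$. This type contains $\theta(x,a)\wedge\theta(x,b)$.

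By compactness, there is $a'$ with $a\mathrel\Theta a'\mathrel\Theta b$. So equality of Lascar strong types is type-definable on $p$, which gives the last assertion.
\end{proof}

\section{Final remarks}

\subsection{Optimality of the bounds}

\begin{ex}\label{ex:group}
Let $\Gamma_0$ be the group of even permutations of $\N$ with finite support. Let $M=G(M)$ be $\Gamma_0\times\Z/4\Z$ with all subsets named, so that there is no difference between working over $M$ and over $\emptyset$. This group is locally finite, hence amenable. The group $\Gamma_0$ is simple and contains $(\Z/2\Z)^n$ for all $n$, so it has no non-trivial finite-dimensional unitary representation. Thus $\Gamma_0\times\{0\}\subseteq G^{00}_M$.

Fix an involution $t\in\Gamma_0$. The components of the graph joining each $x\in\Gamma_0$ to $tx$ and to $xt$ are edges and $4$-cycles. So this graph is bipartite, and there is $S\subseteq\Gamma_0$ with $tS=St=\Gamma_0\setminus S$. Then $S$ is generic and $t\notin SS^{-1}\cup S^{-1}S$. The element $g:=(t,0)\in G^{00}_M$ has the following properties.
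\begin{enumerate}
\item It lies outside the thick set $S^{-1}S\times\{0\}$, so $G^{00}_M\neq P_M$. Hence no factor $P_A$ or $P_M$ can be omitted in Theorem \ref{thm:main}, Theorem \ref{thm:flows}(1), or Corollaries \ref{cor:right} and \ref{cor:approx}.
\item It moves $S\times\Z/4\Z$ onto its complement, so $g\notin pp^{-1}$ for every $p\in S_G(M)$. Hence the square in Theorem \ref{thm:flows}(2) is needed.
\item It lies outside $Z^3$, where $Z:=\{(1,0)\}\cup(S\times\{1\})\cup(S^{-1}\times\{-1\})$ is generic and symmetric. Indeed, an element of $Z^3$ with second coordinate $0$ has its first coordinate in $SS^{-1}\cup S^{-1}S$. Hence the exponent $4$ in Corollary \ref{cor:approx} is optimal.
\end{enumerate}
\end{ex}

\begin{ex}\label{ex:theory}
Consider the finite graphs with a fixed-point-free involution $x\mapsto\bar x$ such that $x$ and $\bar x$ are never adjacent, and the edges between any two distinct pairs $\{x,\bar x\}$ and $\{y,\bar y\}$ form one of the two perfect matchings. They form a Fra\"iss\'e class. The theory $T$ of its limit has quantifier elimination. It is amenable: to extend a type over $\emptyset$ to an invariant global measure, declare its pairs to be outside $\C$, and choose their matchings with the pairs of $\C$ by independent fair coins.

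Every $b\notin\{a,\bar a\}$ satisfies $a\mathrel\Theta b\mathrel\Theta\bar a$, so $a$ and $\bar a$ have the same Lascar strong type. But every element distinguishes $a$ from $\bar a$, so they have different types over every model. Thus the bound in Theorem \ref{thm:lascar} is attained, whether distance is measured by indiscernible sequences or by models.
\end{ex}

\subsection{Beyond measures}

Theorem \ref{thm:descent} holds in every group. Invariant measures are used to produce a Bohr set and to compare it with thick sets. We do not know whether the following combinatorial consequence of definable amenability is already enough for the equality of the components.

\begin{ques}
Let $G$ be definable. Suppose that there is a proper, left-invariant ideal $I$ of $\C$-definable subsets of $G$ such that $\{g:gW\cap W\notin I\}$ is thick for every definable $W\notin I$. Must $G^{00}_M=G^{000}_M$?
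\end{ques}

\begin{thebibliography}{99}

\bibitem{Ban} T. Banakh, {\em Extremal densities and measures on groups and $G$-spaces and their combinatorial applications}, arXiv:1312.5078.

\bibitem{BBF} M. Beiglb\"ock, V. Bergelson, A. Fish, {\em Sumset phenomenon in countable amenable groups}, Adv. Math. 223 (2010), 416--432.

\bibitem{BYC} I. Ben Yaacov, A. Chernikov, {\em An independence theorem for NTP$_2$ theories}, J. Symb. Log. 79 (2014), 135--153.

\bibitem{BFW} V. Bergelson, H. Furstenberg, B. Weiss, {\em Piecewise-Bohr sets of integers and combinatorial number theory}, in: Topics in Discrete Mathematics, Springer, 2006, 13--37.

\bibitem{BDGL} A. Blahodatna, L. Detmold, D. Glasscock, A. N. Le, {\em The local dynamical structure of $\Delta^*$ sets via a new Furstenberg family algebra}, arXiv:2610.10416.

\bibitem{CLPZ} E. Casanovas, D. Lascar, A. Pillay, M. Ziegler, {\em Galois groups of first order theories}, J. Math. Log. 1 (2001), 305--319.

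\bibitem{Con} G. Conant, {\em Stable functions and F{\o}lner's theorem}, arXiv:2410.13766.

\bibitem{CHP} G. Conant, E. Hrushovski, A. Pillay, {\em Compactifications of pseudofinite and pseudo-amenable groups}, arXiv:2308.08440.

\bibitem{dLG} K. de Leeuw, I. Glicksberg, {\em Applications of almost periodic compactifications}, Acta Math. 105 (1961), 63--97.

\bibitem{Fol} E. F{\o}lner, {\em Generalization of a theorem of Bogolio\`uboff to topological abelian groups}, Math. Scand. 2 (1954), 5--18, and the subsequent note, ibid., 224--226.

\bibitem{HK} B. Host, B. Kra, {\em Nil-Bohr sets of integers}, Ergodic Theory Dynam. Systems 31 (2011), 113--142.

\bibitem{Hr} E. Hrushovski, {\em Stable group theory and approximate subgroups}, J. Amer. Math. Soc. 25 (2012), 189--243.

\bibitem{HKP} E. Hrushovski, K. Krupi\'nski, A. Pillay, {\em Amenability, connected components, and definable actions}, Selecta Math. 28 (2022); arXiv:1901.02859.

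\bibitem{HKP2} E. Hrushovski, K. Krupi\'nski, A. Pillay, {\em On first order amenability}, arXiv:2004.08306.

\bibitem{HPP} E. Hrushovski, Y. Peterzil, A. Pillay, {\em Groups, measures, and the NIP}, J. Amer. Math. Soc. 21 (2008), 563--596.

\bibitem{KrPi} K. Krupi\'nski, A. Pillay, {\em Amenability, definable groups, and automorphism groups}, Adv. Math. 345 (2019), 1253--1299.

\bibitem{Lan} M. B. Landstad, {\em On the Bohr topology in amenable topological groups}, Math. Scand. 28 (1971), 207--214.

\bibitem{Mas} J.-C. Massicot, {\em Approximate subgroups and Model Theory}, Ph.D. thesis, Universit\'e de Lyon, 2018.

\bibitem{MaWa} J.-C. Massicot, F. O. Wagner, {\em Approximate subgroups}, J. \'Ec. polytech. Math. 2 (2015), 55--63.

\bibitem{Sim} P. Simon, {\em On amalgamation in NTP$_2$ theories and generically simple generics}, arXiv:1708.00182.

\end{thebibliography}
\end{document}
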